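\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\hh{\mathbb{H}}
\def\rr{\mathbb{R}}
\def\Hor{\mathcal{H}}
\def\cA{\mathcal{A}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\p{\partial}
\def\n{\nabla}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable capillary hypersurfaces on a horosphere]{A short proof of the classification of stable capillary hypersurfaces supported on a horosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Wang and Xia proved that a compact immersed capillary hypersurface supported on a horosphere in hyperbolic space is stable exactly when it is umbilical. We give a short proof. In the upper half-space model, Euclidean dilations and Euclidean parallel displacements produce a two-parameter family of hypersurfaces with the same contact angle, and on this family the Hessian of the Lagrangian is minus the integral of a sum of squares. The classification of type-II stable hypersurfaces follows from the same formula.
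\end{abstract}

\maketitle

\section{Introduction}

Among closed hypersurfaces of constant mean curvature (CMC) in a space form, only geodesic spheres are stable under volume-preserving variations. This theorem is due to Barbosa--do Carmo \cite{BdC} and Barbosa--do Carmo--Eschenburg \cite{BCE}. In Euclidean space Wente \cite{We} found an elementary proof: move the hypersurface to its parallel hypersurfaces, and rescale to restore the volume.

The counterparts with boundary are capillary hypersurfaces, which have constant mean curvature and meet a given support at a constant angle $\theta$. Their stability in a ball was studied by Ros--Vergasta \cite{RV} and Ros--Souam \cite{RS}, and the stable ones were classified by Wang--Xia \cite{WX}. In a Euclidean half-space the classification is due to Souam \cite{So}, after partial results of Ainouz--Souam \cite{AS} and Choe--Koiso \cite{CK}. The last of these papers adapts Wente's deformation to planar supports.

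This note is about the case where the support is a horosphere in the hyperbolic space $\hh^{n+1}$. As usual, hypersurfaces are connected and oriented, and $n\ge2$. We give a new proof of the following theorem.

\begin{theorem}[Guo--Wang--Xia \cite{GWX}]\label{main}
Let $x:M\to\hh^{n+1}$ be a compact immersed capillary hypersurface supported on a horosphere, with contact angle $\theta\in(0,\pi)$. Then $x$ is stable if and only if it is umbilical.
\end{theorem}

Neither $M$ nor $\p M$ has to be embedded, and $\p M$ may be disconnected. The choice $\theta=\pi/2$ gives the case of free boundary CMC hypersurfaces.

We recall how rigidity is proved in \cite{GWX}. A Minkowski type formula provides a test function for the second variation formula. To evaluate it, one computes the Jacobi operator and the conormal derivative of several support functions, and then brings in an auxiliary function. A boundary integral is left over. It is shown to vanish by two flux identities and the Minkowski formula for $\p M$ in the horosphere. The extensions to higher order mean curvatures \cite{GLX} and to Lorentzian space forms \cite{MMY} also start from Minkowski type test functions.

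Our observation is that Wente's \emph{Euclidean} deformation works in the \emph{hyperbolic} problem. In the upper half-space model let the horosphere be $\{x_{n+1}=1\}$. Write $E=(0,\dots,0,1)$, let $\xi$ be the Euclidean unit normal of $M$, and put
\[
x_{s,t}=x+s(x-E)+t(\xi-\cos\theta\,E).
\]
All these immersions have the same Euclidean normal, so they all meet the horosphere at the angle $\theta$. Let $L(s,t)$ be the energy of $x_{s,t}$ minus $H$ times its volume, where $H$ is the mean curvature of $x$. We show that the Hessian of $L$ at the origin, in the direction $(a,b)$, is
\begin{equation}\label{intro}
-\int_M\big(|B|^2|\n V|^2+|B\n V|^2\big)\,dA,\qquad B=aI+b(h+\cos\theta\,I),
\end{equation}
where $V=1/x_{n+1}$ and $h$ is the Weingarten map. Two entries of the Hessian come from one integration by parts, and the third from scaling. If $M$ is not umbilical, then \eqref{intro} is negative definite, and the volume-preserving curve in the family lowers the energy.

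This argument uses only the first variation. It needs no second variation formula, Jacobi equation, Robin boundary condition or Minkowski formula, and the curvature of $\p M$ never appears. The test function and the auxiliary function of \cite{GWX} correspond to one particular direction $(a,b)$; see Remark \ref{compare}.

Since \eqref{intro} is negative on a whole plane, the volume constraint can be replaced by another one. Fixing the wetting area gives the second theorem of \cite{GWX}.

\begin{theorem}[Guo--Wang--Xia \cite{GWX}]\label{typeII}
A compact immersed minimal hypersurface supported on a horosphere in $\hh^{n+1}$, with constant contact angle $\theta\in(0,\pi)$, is type-II stable if and only if it is totally geodesic.
\end{theorem}

Section \ref{sec2} fixes the notation. It also contains a direct proof that umbilical hypersurfaces are stable, which \cite{GWX} attributes to their minimizing property; the rigidity argument is independent of that proof. Formula \eqref{intro} is derived in Section \ref{sec3}. The proofs of Theorems \ref{main} and \ref{typeII} are completed in Sections \ref{sec4} and \ref{sec5}.

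\section{Capillary hypersurfaces in the half-space model}\label{sec2}

Write $z=x_{n+1}$, and let $\<\cdot,\cdot\>$ and $D$ be the Euclidean metric and connection. We take
\[
\hh^{n+1}=\{z>0\},\qquad \bar g=z^{-2}\<\cdot,\cdot\>,\qquad \Hor=\{z=1\}.
\]
Every horosphere is congruent to $\Hor$. Its unit normal pointing out of the horoball is $\bar N=-E$.

Let $x:M^n\to\hh^{n+1}$ be an immersion of a compact manifold with $\p M\neq\emptyset$ and $x(\p M)\subset\Hor$. Denote by $\nu$ its unit normal, by $h=\bar\n\nu$ its Weingarten map, and by $H=\tr h$ its mean curvature. The symbols $\n$, $\Delta$, $\dv$, $|\cdot|$ and $dA$ refer to the metric $g$ induced by $\bar g$. Let $\mu$ be the outward conormal of $\p M$ in $M$, and $\bar\nu$ the unit normal of $\p M$ in $\Hor$. With the conventions of \cite{GWX}, contact angle $\theta\in(0,\pi)$ means
\begin{equation}\label{angle}
\mu=\sin\theta\,\bar N+\cos\theta\,\bar\nu,\qquad \nu=-\cos\theta\,\bar N+\sin\theta\,\bar\nu .
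\end{equation}

A variation of $x$ is \emph{admissible} if it keeps $\p M$ on $\Hor$. Let $\cA$ be the area, $\cV$ the signed volume swept out by $M$, and $\cA_W$ the signed area swept out by $\p M$ in $\Hor$ (the wetting area). The energy is $\cE=\cA-\cos\theta\,\cA_W$. If $Y$ is the velocity of the variation, then at every time (see \cite{RS})
\begin{equation}\label{first}
\begin{gathered}
\cV'=\int_M\bar g(Y,\nu)\,dA,\qquad \cA_W'=\int_{\p M}\bar g(Y,\bar\nu),\\
\cE'=\int_MH\,\bar g(Y,\nu)\,dA+\int_{\p M}\bar g(Y,\mu-\cos\theta\,\bar\nu).
\end{gathered}
\end{equation}
The last boundary integral vanishes whenever the contact angle is $\theta$.

\begin{definition}
The immersion $x$ is \emph{capillary} if $H$ is constant and \eqref{angle} holds. It is \emph{stable} if, in addition, $\cE''(0)\ge0$ for every admissible volume-preserving variation.
\end{definition}

We now express these objects in Euclidean terms. Let $\xi=\nu/z$ be the Euclidean unit normal, $S=D\xi$ the Euclidean Weingarten map, and $dA_0=z^n\,dA$ the Euclidean area element. Set
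\[
V=\frac1z,\qquad w=\<\xi,E\>.
\]
By \eqref{angle}, $V=1$ and $w=\cos\theta$ on $\p M$.

\begin{prop}\label{euclid}
On $M$, with $\n^2V$ regarded as an endomorphism,
\begin{equation}\label{basic}
h=zS-wI,\qquad |\n V|^2=V^2(1-w^2),\qquad \n^2V=V(I+wh).
\end{equation}
Along any admissible variation we have, up to additive constants,
\begin{equation}\label{primitive}
\cV=\frac1n\int_M(1-z^{-n})\,w\,dA_0,\qquad \cA_W=\int_Mw\,dA_0 .
\end{equation}
\end{prop}

\begin{proof}
The connection of $\bar g$ is
\[
\bar\n_XY=D_XY-z^{-1}\big(\<X,E\>Y+\<Y,E\>X-\<X,Y\>E\big).
\]
Taking $Y=z\xi$ gives the formula for $h$. Taking $Y=\bar\n V=-E$ gives $\bar\n^2V=VI$. Since $|\bar\n V|=V$ and $\nu(V)=-wV$, the other two formulas in \eqref{basic} follow.

For \eqref{primitive}, apply the Euclidean divergence theorem to the region swept out by $M$, pulled back to $[0,t]\times M$. The field $\frac1n(1-z^{-n})E$ vanishes on $\Hor$, and its divergence is the hyperbolic volume density $z^{-n-1}$. So its flux through $M$ changes by $\cV$. The field $E$ is divergence-free and is a unit normal of $\Hor$. So its flux through $M$ changes by $\cA_W$.
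\end{proof}

We close this section with the ``if'' part of Theorem \ref{main}. Here we use the standard second variation formula (see \cite{RS,WX}). For an admissible volume-preserving variation of a capillary hypersurface, the normal speed $\vp$ satisfies $\int_M\vp\,dA=0$, and
\begin{equation}\label{Q}
\cE''(0)=Q(\vp):=\int_M\big(|\n\vp|^2-(|h|^2-n)\vp^2\big)\,dA-\int_{\p M}q\,\vp^2,
\end{equation}
where $q=\csc\theta+\cot\theta\,g(h\mu,\mu)$.

\begin{prop}\label{caps}
An umbilical capillary hypersurface supported on $\Hor$ is stable.
\end{prop}

\begin{proof}
We first check that $M$ is a cap. By \eqref{basic}, $x(M)$ lies in a Euclidean sphere or hyperplane $\Sigma$. It is a sphere, because $w=\cos\theta$ on $\p M$ while $w=\pm1$ at an interior extremum of $z$. By \eqref{angle}, $z>1$ just inside $\p M$. Let $M'$ be a component of $\{z\ge1\}\subset M$ that meets $\p M$. It covers the disc $\Sigma\cap\{z\ge1\}$, so it is mapped diffeomorphically onto this disc. Then $\p M'$ is connected, hence is a component of $\p M$, and so $M'=M$.

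Write $h=\kappa I$. Then $M$ is a geodesic ball of constant curvature $K=\kappa^2-1$, with metric $dr^2+\rho(r)^2g_{\mathbb S^{n-1}}$, $0\le r\le R$. A prime will denote $\p_r$. The function $p=\rho'/\rho$ satisfies $p^2+K=-p'=\rho^{-2}$. Since $\mu=\csc\theta\,\bar N+\cot\theta\,\nu$, the principal curvature $p(R)$ of $\p M$ in $M$ equals $\csc\theta+\kappa\cot\theta=q$. Also $|h|^2-n=nK$. If $f$ is smooth and vanishes at the centre, the divergence theorem for $pf^2\p_r$ gives
\begin{equation}\label{trace}
\int_{\p M}qf^2=\int_M\Big(2pff'+\big((n-2)p^2-K\big)f^2\Big).
\end{equation}

Now separate variables. Write $\vp=\vp_0+\vp_1$, where $\vp_0(r)$ is the mean of $\vp$ over the sphere of radius $r$. Then $Q(\vp)=Q(\vp_0)+Q(\vp_1)$. The Poincar\'e inequality on $\mathbb S^{n-1}$ and \eqref{trace} give
\begin{equation}\label{nonradial}
Q(\vp_1)\ge\int_M\Big(\vp_1'^2+\Big(\frac{n-1}{\rho^2}-nK\Big)\vp_1^2\Big)-\int_{\p M}q\vp_1^2=\int_M(\vp_1'-p\vp_1)^2\ge0 .
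\end{equation}

Suppose that $\int_M\vp=0$. Then $u=\rho^{1-n}\int_0^r\vp_0\rho^{n-1}dr$ satisfies $\dv(u\p_r)=\vp_0$ and $u(R)=0$. Put $\tau=\vp_0-npu=u'-pu$. This function vanishes at the centre and equals $\vp_0$ on $\p M$. Moreover
\[
\sigma:=\tau'+np\tau=\vp_0'+nKu .
\]
Integration by parts gives $\int_M\vp_0^2=-\int_Mu\vp_0'$ and $\int_Mu\sigma=-\int_M\tau^2$. Hence
\[
\int_M(\vp_0'^2-nK\vp_0^2)=\int_M(\sigma-nKu)\sigma=\int_M(\sigma^2+nK\tau^2).
\]
Subtracting \eqref{trace} with $f=\tau$, we obtain
\[
Q(\vp_0)=\int_M\Big(\big(\tau'+(n-1)p\tau\big)^2+(n+1)\frac{\tau^2}{\rho^2}\Big)\ge0 .\qedhere
\]
\end{proof}

\section{Key formulae for a two-parameter family}\label{sec3}

In this section $x$ is a capillary hypersurface supported on $\Hor$, and $H$ is its constant mean curvature. We write
\[
P=h+\cos\theta\,I,\qquad \psi=(1-w\cos\theta)V>0,
\]
and, for $(s,t)$ near $(0,0)$,
\begin{equation}\label{family}
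x_{s,t}=x+s(x-E)+t(\xi-\cos\theta\,E).
\end{equation}

\begin{prop}\label{prop-family}
Each $x_{s,t}$ is an immersion supported on $\Hor$, with Euclidean normal $\xi$ and contact angle $\theta$. Its hyperbolic mean curvature $H_{s,t}$ satisfies, at $(0,0)$,
\begin{equation}\label{dH}
\p_sH_{s,t}=-\tr S,\qquad \p_tH_{s,t}=-\tr(SP).
\end{equation}
\end{prop}

\begin{proof}
We have $dx_{s,t}=dx\circ((1+s)I+tS)$. So $x_{s,t}$ is an immersion with Euclidean normal $\xi$ and Euclidean Weingarten map $S((1+s)I+tS)^{-1}$. Its height is
\[
z_{s,t}=z+s(z-1)+t(w-\cos\theta),
\]
which equals $1$ on $\p M$. The contact angle is unchanged because $\xi$ is. By \eqref{basic},
\[
H_{s,t}=z_{s,t}\tr\big(S((1+s)I+tS)^{-1}\big)-nw .
\]
At $(0,0)$ the $s$-derivative is $(z-1)\tr S-z\tr S=-\tr S$. The $t$-derivative is $(w-\cos\theta)\tr S-z\tr(S^2)=-\tr(SP)$.
\end{proof}

\begin{prop}\label{prop-parts}
For $B=I$ and for $B=P$,
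\begin{equation}\label{parts}
\int_M\psi\tr(SB)\,dA=\int_M\Big(|\n V|^2\tr(PB)+g(P\n V,B\n V)\Big)\,dA .
\end{equation}
\end{prop}

\begin{proof}
The function $\eta=(\cos\theta-w)V$ vanishes on $\p M$. Since $dw=dz\circ S=-z^2\,dV\circ S$, we have
\[
\n\eta=\big((\cos\theta-w)I+zS\big)\n V=P\n V .
\]
Next, multiply the algebraic identity
\[
(1-w\cos\theta)(h+wI)+(\cos\theta-w)(I+wh)=(1-w^2)P
\]
by $V^2$. By \eqref{basic} it becomes
\[
\psi S+\eta\,\n^2V=|\n V|^2P .
\]
Compose with $B$, take the trace and integrate. The Codazzi equation and the constancy of $H$ give $\dv B=0$, so
\[
\int_M\eta\tr(B\,\n^2V)\,dA=\int_M\eta\dv(B\n V)\,dA=-\int_Mg(P\n V,B\n V)\,dA .\qedhere
\]
\end{proof}

Let $L(s,t)$ be the value of $\cE-H\cV$ at $x_{s,t}$, with $\cV$ and $\cA_W$ given by \eqref{primitive}.

\begin{prop}\label{prop-hessian}
The origin is a critical point of $L$. There, for all $a,b\in\rr$ and $B=aI+bP$,
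\begin{equation}\label{hessian}
a^2L_{ss}+2ab\,L_{st}+b^2L_{tt}=-\int_M\big(|B|^2|\n V|^2+|B\n V|^2\big)\,dA .
\end{equation}
\end{prop}

\begin{proof}
Every $x_{s,t}$ has contact angle $\theta$, so \eqref{first} has no boundary term for $\cE'$ along the family. Hence the origin is critical, and for all small $(s,t)$
\[
L_t(s,t)=\int_M(H_{s,t}-H)\,\frac{1-w\cos\theta}{z_{s,t}}\,dA_{s,t}.
\]
The first factor vanishes at the origin. So \eqref{dH} gives
\[
L_{st}=-\int_M\psi\tr S\,dA,\qquad L_{tt}=-\int_M\psi\tr(SP)\,dA .
\]
By Proposition \ref{prop-parts}, the coefficients of $ab$ and $b^2$ on the two sides of \eqref{hessian} agree.

It remains to show that $L_{ss}=-(n+1)\int_M|\n V|^2dA$. By \eqref{primitive},
\[
\cE-H\cV=\int_M\Big(1+\frac{Hw}n\Big)z^{-n}\,dA_0-\Big(\cos\theta+\frac Hn\Big)\int_Mw\,dA_0 .
\]
Put $\lambda=s/(1+s)$. The dilation $x\mapsto x_{s,0}$ leaves $w$ unchanged, multiplies $dA_0$ by $(1-\lambda)^{-n}$, and replaces $z$ by $(z-\lambda)/(1-\lambda)$. Therefore
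\[
L(s,0)=\int_M\Big(1+\frac{Hw}n\Big)(1-\lambda V)^{-n}\,dA-C(1-\lambda)^{-n}
\]
with a constant $C$. By \eqref{basic}, $\Delta V=(n+Hw)V$. So the vanishing of the first $\lambda$-derivative at $0$ says that $nC=\int_M\Delta V\,dA$. Since $\lambda=s+O(s^2)$, the second $\lambda$-derivative at $0$ equals $L_{ss}$. Thus
\begin{align*}
L_{ss}&=(n+1)\Big(\int_MV\Delta V\,dA-nC\Big)\\
&=(n+1)\int_M(V-1)\Delta V\,dA=-(n+1)\int_M|\n V|^2\,dA,
\end{align*}
because $V=1$ on $\p M$.
\end{proof}

\section{Uniqueness for stable capillary hypersurfaces}\label{sec4}

\begin{prop}\label{definite}
If the capillary hypersurface $x$ is not umbilical, then the Hessian of $L$ at the origin is negative definite.
\end{prop}

\begin{proof}
Suppose that \eqref{hessian} vanishes for some $(a,b)\ne(0,0)$. Then $aI+bP=0$ on the open set $U=\{\n V\ne0\}$. This set is not empty, since $|\n V|=\sin\theta$ on $\p M$. Hence $b\ne0$, and $M$ is umbilical on $\overline U$. On the open set $M\setminus\overline U$ the height is locally constant, so $S=0$ and $h=-wI$ there. Thus $M$ is umbilical everywhere.
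\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Umbilical hypersurfaces are stable by Proposition \ref{caps}. Suppose that $x$ is not umbilical. By \eqref{first}, $\p_t\cV=\int_M\psi\,dA>0$ at the origin. The implicit function theorem gives a smooth function $t(s)$, with $t(0)=0$, such that the admissible variation $x_{s,t(s)}$ preserves the volume. Along it, $\cE$ and $L$ differ by a constant. Since the origin is a critical point of $L$, the derivative $\cE''(0)$ is the Hessian of $L$ in the direction $(1,t'(0))$. This is negative by Proposition \ref{definite}, so $x$ is unstable.
\end{proof}

\begin{remark}\label{compare}
The two directions of \eqref{family} have normal speeds $\bar g(x-E,\nu)$ and $\psi$. The test function of \cite{GWX} is $n\psi-(H+n\cos\theta)\,\bar g(x-E,\nu)$, which corresponds to $B=nh-HI$. Their auxiliary function is $\Phi=n\eta-(H+n\cos\theta)V$, and $\n\Phi=B\n V$. So in this direction \eqref{hessian} reproduces the final integral of \cite{GWX}, and the integration by parts against $\eta$ plays the role of their use of $\Phi$. The boundary identities of \cite{GWX} are avoided by computing the whole Hessian, whose $ss$-entry is explicit by scaling.
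\end{remark}

\section{Uniqueness for type-II stable hypersurfaces}\label{sec5}

A minimal hypersurface supported on $\Hor$ with constant contact angle is \emph{type-II stable} if $\cA''(0)\ge0$ for all admissible variations that preserve $\cA_W$. For such a variation the normal speed satisfies $\int_{\p M}\vp=0$, and $\cA''(0)=Q(\vp)$ with $Q$ as in \eqref{Q}; see \cite{GX}. We need this formula only for the ``if'' part.

\begin{proof}[Proof of Theorem \ref{typeII}]
Suppose that $x$ is not totally geodesic. Being minimal, it is not umbilical. By \eqref{first} and \eqref{angle}, $\p_t\cA_W=\sin\theta\,|\p M|>0$ at the origin. So some curve $x_{s,t(s)}$ preserves $\cA_W$. Since $H=0$, the functions $\cA$ and $L$ differ by a constant along this curve, and $\cA''(0)<0$ by Proposition \ref{definite}.

Conversely, let $x$ be totally geodesic and $\int_{\p M}\vp=0$. In the notation of the proof of Proposition \ref{caps}, we have $K=-1$ and $\vp_0(R)=0$. By \eqref{nonradial},
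\[
Q(\vp)\ge Q(\vp_0)=\int_M(\vp_0'^2+n\vp_0^2)\ge0 .\qedhere
\]
\end{proof}

\end{document}
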